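\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{On multiplicators and radicable subgroups\\ of relatively free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely based variety of groups whose free groups of finite rank $m\ge 2$ are not
finitely presented, although their Schur multiplicators are finitely generated. This answers a
question asked by G. Baumslag in 1973. We also construct a finitely based variety whose
noncyclic free groups have a nontrivial radicable verbal subgroup, which answers a question asked by
N.R. Brumberg in 1969. Both examples come from words whose values in groups of Burnside type
determine their arguments up to conjugacy.
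\end{abstract}

\section{Introduction}

A set of group words defines a {\it variety} $\cal V$, the class of groups in which these words
vanish identically. The variety is {\it finitely based} if a finite set suffices. The values of
the words in a group $G$ generate the {\it verbal subgroup} $V(G)$. If $F$ is a free group of
rank $m$, then $F_m({\cal V})=F/V(F)$ is the free group of rank $m$ in $\cal V$, and groups
of this form are called {\it relatively free}. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

The {\it multiplicator} of a group $G=F/R$ is $H_2(G,{\mathbb Z})\cong (R\cap F')/[R,F]$. It is
finitely generated when $G$ is finitely presented, and this gives a standard way to prove that a
relatively free group has no finite presentation. For instance, the multiplicator is infinitely generated
for the non-abelian free solvable groups \cite{BST} and for the noncyclic free Burnside groups of
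large odd exponent \cite{AO}. In 1973, G. Baumslag asked whether this test always works
(Problem 4.11 in \cite{KN}): ``Let $F$ be the free group of rank 2 in some variety of groups. If
$F$ is not finitely presented, is the multiplicator of $F$ necessarily infinitely generated?''

The answer is negative.

\begin{theorem}\label{mult}
There is a finitely based variety $\cal V$ such that, for every finite $m\ge 2$, the group
$F_m({\cal V})$ is not finitely presented and has a finitely generated multiplicator.
\end{theorem}

A group is {\it radicable} if each of its elements has an $n$th root in it for every $n\ge 1$.
Nontrivial radicable subgroups cannot occur in residually finite groups or in groups of finite
exponent, and this excludes the familiar relatively free groups. Less regular examples are known.
Yu.G. Kleiman \cite{K82,K83} obtained many of them by factoring out suitable parts of large abelian
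verbal subgroups in solvable varieties, and S.V. Ivanov and A.M. Storozhev \cite{IS} found
non-Hopfian relatively free groups of finite rank. In 1969, N.R. Brumberg asked
(Problem 3.5 in \cite{KN}): ``Can a subgroup of a relatively free group be radicable? In
particular, can a verbal subgroup of a relatively free group be radicable?''
This problem and Baumslag's are both listed as unsolved in the 2026 issue of \cite{KN}.

\begin{theorem}\label{rad}
(1) For every countable abelian group $M$, there is a variety $\cal V$ such that each group
$F_m({\cal V})$, $2\le m\le\aleph_0$, has a central verbal subgroup isomorphic to the direct sum of
$\aleph_0$ copies of $M$.

(2) There are a finitely based variety $\cal V$ and a word $w$ such that the values of $w$ in
each group $F_m({\cal V})$, $2\le m\le\aleph_0$, generate a nontrivial direct sum of copies of the
additive group $\mathbb Q$.
\end{theorem}

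Our starting point is the idea used by N.S. Boatman and A.Yu. Olshanskii \cite{BO} to show that the
product of two Burnside varieties of the same large prime exponent is not finitely based. In the construction of
torsion groups from \cite{O89}, the order of each period can be chosen separately. One can
therefore impose or violate identities, provided one can tell which periods carry the
values of a given word. In \cite{BO} this is read off from a homomorphism onto an auxiliary finite
$p$-group. The torsion group behind Theorem \ref{mult} has no non-abelian finite quotients, and we
replace the homomorphism by words whose values remember their arguments (Lemma \ref{rigid}).
Theorem \ref{rad} uses an additive form of the same freedom: the powers of different periods are
independent in a central extension.

\begin{rk}
Several ingredients have predecessors. Lemma \ref{rigid} is a periodic analogue of the $C$-test
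words for free groups of Ivanov \cite{I98} and D. Lee \cite{L}, and Lemma \ref{three} is an analogue
of the Lyndon--Sch\"utzenberger theorem \cite{LS}. Limit actions were used to study equations in
periodic groups by R. Coulon and Z. Sela \cite{CS}. Central extensions of graded presentations
were used to control the values of a word in Ivanov's example \cite{I89}. Non-abelian varieties
whose metabelian groups are abelian, like the one in Section \ref{mc}, were first
constructed by Olshanskii \cite{O85}; see \cite{Ko} for examples of prime exponent.
\end{rk}

\section{Torsion groups with prescribed exponents}\label{tors}

Fix a finite or countable alphabet with at least two letters, and let $G(0)=F$ be the free group on
it. Suppose that $G(i-1)$ and the periods of ranks less than $i$ have been defined. Consider the words
of length $i$ which are conjugate in $G(i-1)$ neither to a power of a shorter word nor to a power of an earlier
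period. Choose a maximal set of such words in which no member is conjugate in $G(i-1)$ to another
member or its inverse. These are the {\it periods of rank} $i$. For each of them choose a large
odd number $n_A$, and obtain $G(i)$ by adding the relations $A^{n_A}=1$. Let $G$ be the direct limit
of the groups $G(i)$.

We call $G$ an {\it $N$-group} if every $n_A$ is a prime in the interval $[N,2N]$. Throughout,
$N$ is sufficiently large. None of the constants below depends on the alphabet.

The next two lemmas collect what we need from \cite{O89}. The results of \S\S 18--19 of that book
are stated for a constant exponent. They remain true when the exponent depends on the period; see
Chapters 7 and 8 of \cite{O89}, and also \cite{GGO}. The positive parameters
$\alpha\gg\beta\gg\gamma\gg\varepsilon\gg\zeta$ of \cite{O89} may be taken as small as we wish
when $N$ is large. We choose them so that $\beta\to 0$ as $N\to\infty$.

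\begin{lemma}[\cite{O89}]\label{book} Let $G$ be an $N$-group.

(1) (Theorems 26.4, 26.5) Each element is conjugate to a power of a period, a period $A$ has order
$n_A$, and the centralizer of a nontrivial element is cyclic.

(2) (Corollary 17.1) A word of length at most $Ni/2$ which is trivial in $G$ is trivial in $G(i-1)$.

(3) (Lemma 17.1) If the words $X$ and $Y$ are nontrivial and conjugate in $G$, then some cyclic shifts
of them are conjugated by a word of length less than $\gamma(|X|+|Y|)$.

(4) (Lemma 18.7) There is an absolute constant $\sigma>0$ with the following property. If $A$ is a
period of rank $i$ and $Z_1A^mZ_2=A^m$ in $G(i-1)$, where $m\ge\sigma^{-1}$ and
$|Z_1|+|Z_2|\le\sigma m|A|$, then $Z_1\in\langle A\rangle$.

(5) (Theorems 19.1, 31.1) If $n_A=p$ for all $A$, then $G=F/F^p$, and $F^p/[F^p,F]$ is a free
abelian group with a basis formed by the $p$th powers of the periods.
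\end{lemma}

\begin{lemma}[\cite{O89}]\label{diag}
Let $\Delta$ be a reduced disc diagram over $G$ with contour ${\bf q}{\bf t}^{-1}$. Suppose that the label
of $\bf q$ is $A^{\pm1}$-periodic for a period $A$, and that no cell is $A$-compatible with $\bf q$.
Then $\bf q$ is smooth of rank $|A|$ (Lemma 19.5), and $(1-\beta)|{\bf q}|\le|{\bf t}|$ (Theorem 17.1).

If $\Delta$ has positive rank, then it has a cell $\Pi$ with disjoint contiguity subdiagrams to $\bf q$
and $\bf t$ (one may be absent) of degrees $\psi_1,\psi_2$, where $\psi_1+\psi_2>1-\gamma$
(Corollary 16.1) and $\psi_1<1/2+\alpha$ (Lemma 15.8). Their side arcs are shorter than
$\zeta|\partial\Pi|$ (Lemma 15.3). The contiguity arc on $\bf t$ is longer than
$(\psi_2-2\beta)|\partial\Pi|$ (Lemma 15.4). If $\psi_1\ge\varepsilon$, then the contiguity arc on
$\bf q$ is shorter than $(1+\gamma)|A|$, by the definition of smoothness.
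\end{lemma}

By Lemma \ref{book} (2) with $i=1$, the group $G$ is not abelian. By Lemma \ref{book} (1), an
element $g\ne1$ has prime order $n\in[N,2N]$, and its centralizer is $\langle g\rangle$. Since no prime
from $[N,2N]$ divides the even number $n-1$, the normalizer of $\langle g\rangle$ is also
$\langle g\rangle$. Hence:
\begin{equation}\label{csa}
\begin{array}{l}
\text{centralizers of nontrivial elements are abelian;}\\
\text{if $g$ commutes with $g^y$, then $g$ commutes with $y$.}
\end{array}
\end{equation}

Let $g=YA^fY^{-1}$, where $A$ is a period and $0<|f|<n_A/2$. Denote by $\Lambda_g$ the closed path
in the Cayley graph of $G$ which starts at $Y$ and has label $A^{n_A}$. We call $A$ the {\it period
of} $g$ and $\Lambda_g$ the {\it axis} of $g$, and put
$$r(g)=|A|,\qquad \ell(g)=|f|\,|A|.$$
Thus $g$ rotates its axis by $\ell(g)$. Part (4) of the next lemma justifies this notation.

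\begin{lemma}\label{axis}
(1) If a path $\bf t$ joins two vertices of $\Lambda_g$, then they are joined by a path $\bf q$ running
along $\Lambda_g$ such that $(1-\beta)|{\bf q}|\le|{\bf t}|$ and every vertex of $\bf q$ lies within
$\beta|{\bf t}|+2r(g)$ of $\bf t$.

(2) If a path $\bf t$ joins a vertex $v$ to $gv$, then $\ell(g)<2|{\bf t}|$ and
$\dist({\bf t},\Lambda_g)\le\beta|{\bf t}|$. In particular, $\dist(v,\Lambda_g)\le 2\,\dist(v,gv)$.

(3) If a word $U$ represents $g$, then $Y$ can be chosen so that the relation $U=YA^fY^{-1}$ has
total length less than $11|U|$.

(4) The period $A$ and the number $f$ depend only on the conjugacy class of $g$, and $\Lambda_g$
depends only on $\langle g\rangle$.
\end{lemma}

\proof (1) Choose a reduced path $\bf q$ along $\Lambda_g$ with the given ends, and a diagram
$\Delta$ for ${\bf q}{\bf t}^{-1}$, so that the type of $\Delta$ is minimal. A cell compatible with $\bf q$
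could be removed by changing $\bf q$ by a full turn (\cite{O89}, Lemma 13.3). So Lemma \ref{diag}
applies and gives the first inequality.

We prove the second assertion for all diagrams as in Lemma \ref{diag}, by induction on the number of
cells. Let $v$ be a vertex of $\bf q$. In rank $0$ the path $\bf t$ passes through $v$, because the
label of $\bf q$ is reduced. Otherwise take the cell $\Pi$ and put $\rho=|\partial\Pi|$. Its contiguity
arc on $\bf t$ is longer than $(1/2-\alpha-\gamma-2\beta)\rho>\rho/3$.

If $\psi_1<\varepsilon$, we cut off $\Pi$ and its contiguity subdiagram to $\bf t$ by a path shorter
than $(\gamma+\varepsilon+2\zeta)\rho<2\gamma\rho$. If $\psi_1\ge\varepsilon$, then $\Pi$ and the two contiguity
subdiagrams are cut out by two paths from $\bf q$ to $\bf t$, each shorter than $2\gamma\rho$. If in this
case $v$ lies on the contiguity arc, then
$\dist(v,{\bf t})<2|A|+2\gamma\rho\le 2|A|+6\gamma|{\bf t}|$, as required.

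In all remaining cases $v$ lies on ${\bf q}'$ for a subdiagram with fewer cells and contour
${\bf q}'{\bf t}'^{-1}$, where ${\bf q}'$ is a subpath of $\bf q$. Here $|{\bf t}'|\le|{\bf t}|-\rho/4$, and
${\bf t}'$ lies within $2\gamma\rho$ of $\bf t$. As $\beta\ge 8\gamma$, induction gives
$$\dist(v,{\bf t})\le\beta|{\bf t}'|+2|A|+2\gamma\rho\le\beta|{\bf t}|+2|A|.$$

(2) Apply Lemma \ref{book} (3) to the label of $\bf t$ and $A^f$. Every element $Y'$ with
$g=Y'A^fY'^{-1}$ lies in $Y\langle A\rangle$. So we obtain a vertex $u$ of $\Lambda_g$ within
$\gamma(|{\bf t}|+\ell(g))$ of $\bf t$. By part (1),
$$(1-\beta)\ell(g)\le\dist(u,gu)\le|{\bf t}|+2\gamma(|{\bf t}|+\ell(g)).$$
Hence $\ell(g)<2|{\bf t}|$ and $\dist(u,{\bf t})\le 3\gamma|{\bf t}|$.

(3) By part (2), we have $|A^f|<2|U|$, and we can take $|Y|\le 2|U|+|A|<4|U|$.

(4) Suppose that $g$ is also conjugate to a power of a period $B$, where $|B|\ge|A|$. The
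orders are prime, so $B$ is conjugate to some $A^k$, and $|k||A|<2|B|$ by part (2). By part (3) and
Lemma \ref{book} (2), this conjugacy holds in $G(|B|-1)$. The definition of periods now gives $|A|=|B|$, then
$k=\pm1$, and then $A\equiv B$. The rest follows since $\langle A\rangle$ is its own normalizer.
\endproof

For $x,z\in G$ we put
$$\|x,z\|=\min_{v\in G}\max\{\dist(v,xv),\dist(v,zv)\}.$$
This number is invariant under simultaneous conjugation, and $r(x)\le\ell(x)<2\|x,z\|$ if $x\ne 1$.

\section{Auxiliary words}\label{words}

We shall argue by passing to a limit. Let $G_s$ be $N_s$-groups, where $N_s\to\infty$, and let
$L_s\to\infty$. All limits, equalities and estimates for sequences are understood along a fixed
nonprincipal ultrafilter. Let $X$ be the ultralimit of the Cayley graphs of $G_s$, with the metrics divided by
$L_s$ and with the base point $o$ given by the identity elements. The sequences $g=(g_s)$ with
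$|g_s|=O(L_s)$ form a group $\Gamma$, which acts on $X$ by isometries and satisfies (\ref{csa}).

By a {\it path} in $X$ we mean a limit of edge paths of length $O(L_s)$. Subpaths, translates and
concatenations of paths are paths, and any two points are joined by a geodesic path.

For $1\ne g\in\Gamma$, let $\Lambda_g\subset X$ be the limit of the axes $\Lambda_{g_s}$. Since
$\beta\to0$, Lemma \ref{axis} shows that $\Lambda_g$ is an isometrically embedded line, circle or point.
Its compact arcs are paths, and $g$ shifts it along itself by $\lim\ell(g_s)/L_s$. Moreover,
\begin{equation}\label{meet}
\text{for every $v\in X$, every path from $v$ to $gv$ meets $\Lambda_g$.}
\end{equation}
Commuting nontrivial elements have the same axis. We call $g\ne1$ {\it fine} if $r(g_s)=o(L_s)$.

\begin{lemma}\label{fine} Let $g$ be fine.

(1) A path with ends on $\Lambda_g$ contains an arc of $\Lambda_g$ joining these ends.

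(2) All paths from a point $v$ to $\Lambda_g$ first meet $\Lambda_g$ at the same point $\pi_g(v)$.

(3) If $h$ is fine and does not commute with $g$, then $\Lambda_g\cap\Lambda_h$ has at most one
point, and $\pi_g$ is constant on $\Lambda_h$.
\end{lemma}

\proof Part (1) is the limit form of Lemma \ref{axis} (1). Two different first points in (2) would be
joined by a path meeting $\Lambda_g$ only at its ends, contrary to (1).

Suppose that the axes in (3) have two common points. Applying (1) to an arc of $\Lambda_h$, we find a
nondegenerate arc $J$ of $\Lambda_g$ contained in $\Lambda_h$. Write $g_s=YA^fY^{-1}$, omitting the index $s$
on the right. After shortening $J$ and changing $Y$ within $Y\langle A\rangle$, we may assume that
the ends of $J$ are the limits of $Y$ and $YA^m$, where $0<m\le N_s/10$. Then $m|A|$ is of order $L_s$, and
$m\to\infty$.

Let $k_s$ be a generator of $\langle h_s\rangle$ which is conjugate to a period. Since $h$ is fine,
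$k=(k_s)$ belongs to $\Gamma$ and fixes $\Lambda_h$ pointwise. Therefore $Z_1=Y^{-1}k_sY$ and
$Z_2=A^{-m}Z_1^{-1}A^m$ can be written as words of length $o(m|A|)$. The relation $Z_1A^mZ_2=A^m$
has length at most $3m|A|<N_s|A|/2$. By Lemma \ref{book} (2) and (4), $Z_1\in\langle A\rangle$. Thus $h$
commutes with $g$, a contradiction.

Finally, any two points of $\Lambda_h$ are joined by an arc of $\Lambda_h$. So by (2), $\pi_g$ is constant
on $\Lambda_h$ if the axes are disjoint, and maps $\Lambda_h$ to the common point otherwise.
\endproof

\begin{lemma}\label{three}
There is a constant $C$ such that, for all large $N$, any noncommuting elements $x,z$ of an $N$-group satisfy
$\|x,z\|\le C\max\{r(x),r(z),r(xz)\}$.
\end{lemma}

\proof Otherwise we choose counterexamples $x_s,z_s$ with $C=s$ and $N_s\ge s$. Put $L_s=\|x_s,z_s\|$ and
conjugate the pairs so that $|x_s|,|z_s|\le L_s$. The elements $g_1=x$, $g_2=z$, $g_3=(xz)^{-1}$ of $\Gamma$
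are fine and pairwise noncommuting. By the choice of $L_s$, the elements $g_1$ and $g_2$ have no common fixed
point in $X$.

Put $\Lambda=\Lambda_{g_3}$ and $\Lambda'=g_2\Lambda=g_1^{-1}\Lambda$, and let $\pi,\pi'$ be the
projections onto these axes given by Lemma \ref{fine} (2). By (\ref{csa}) and Lemma \ref{fine} (3), $u=\pi(\Lambda')$ and
$u'=\pi'(\Lambda)$ are points. A geodesic path $[u,u']$ meets $\Lambda$ only at $u$ and $\Lambda'$ only at $u'$.

Let $v=\pi(\Lambda_{g_1})$ and $v'=g_1^{-1}v=\pi'(\Lambda_{g_1})$. We claim that $v=u$ and $v'=u'$.
If $\Lambda_{g_1}$ meets $\Lambda$, then it contains both $v\in\Lambda$ and $v'\in\Lambda'$. Hence
$u=\pi(v')=v$ and $u'=\pi'(v)=v'$. Otherwise $\Lambda_{g_1}$ misses both $\Lambda$ and $\Lambda'$. Join $v$ to $v'$ along
$\Lambda$, $[u,u']$ and $\Lambda'$. By (\ref{meet}), some point $y$ of $[u,u']$ lies on
$\Lambda_{g_1}$, and then $v=\pi(y)=u$ and $v'=\pi'(y)=u'$.

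So $u'=g_1^{-1}u$, and the same argument gives $u'=g_2u$. It follows that $g_3$ fixes $u$, and hence fixes its
axis pointwise. By cyclic symmetry, $g_1$ and $g_2$ also fix their axes pointwise. By (\ref{meet}), each of
$g_1,g_2$ now fixes a point of $[u,u']$. Such a point is equidistant from $u$ and $u'$. Thus both elements fix
the midpoint, a contradiction.
\endproof

Fix an integer $d\ge 4C$ and put $a=a(x,z)=x^dz^{d+1}$. If $x$ and $z$ do not commute, then neither do $x^d$ and
$z^{d+1}$, and so $a$ commutes with neither $x$ nor $z$. We call a noncommuting pair $(x,z)$ {\it balanced} if
$\|x,z\|\le 8C\,r(a)$. We call an element $g\ne1$ {\it tame} if $\ell(g)<Nr(g)/(2d+2)$.

\begin{lemma}\label{bal}
A noncommuting pair $(x,z)$ is balanced if $x$ and $z$ are both tame, or if they are conjugate.
\end{lemma}

\proof Put $\rho=\max\{r(x),r(z)\}$ and $\kappa=\|x^d,z^{d+1}\|$. If both elements are tame, then
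$d\,\ell(x)=\ell(x^d)<2\kappa$ and $(d+1)\ell(z)=\ell(z^{d+1})<2\kappa$. If they are conjugate and not tame, then
$$d\rho\le\ell(z)=\ell(x)\le\ell(x^d)+\ell(x^{d+1})=\ell(x^d)+\ell(z^{d+1})<4\kappa.$$
In both cases $\ell(x),\ell(z)<4\kappa$ and $\kappa>d\rho/4\ge C\rho$. So Lemma \ref{three}, applied to
$x^d$ and $z^{d+1}$, gives $\kappa\le C\,r(a)$. A vertex realizing $\kappa$ lies within $2\kappa$ of both
$\Lambda_x$ and $\Lambda_z$, by Lemma \ref{axis} (2). Hence $x$ and $z$ move it by at most $8\kappa$.
\endproof

Given a positive integer $D$, put $b=a^D$ and
$$W(x,z)=b^{-5}\,x\,b\,x\,b^2\,x\,b^3\,z\,b^4\,x\,b^{-5}\,z^{-1}x^{-4},\qquad
W_j=W\cdot(x^{-1}z)^j\quad(0\le j\le 6).$$
Both variables have exponent sum zero in $W$.

\begin{lemma}\label{rigid}
One can choose $D$ so that, for all large $N$, the following hold for any balanced pairs $(x,z)$ and
$(x',z')$ in an $N$-group.

(1) $W_j(x,z)\ne1$ and $r(W_j(x,z))>2\|x,z\|$.

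(2) If $W_j(x,z)$ and $W_k(x',z')$ have the same period, then $j=k$ and the two pairs are conjugate.
\end{lemma}

\proof Otherwise there are counterexamples with $D=s$ and $N_s\ge s^2$ for all $s$. We may assume that the
indices $j,k$, and the part of the lemma which fails, do not depend on $s$.

{\it Step 1.} Consider any sequence of balanced pairs $(x_s,z_s)$. Conjugate them so that
$|x_s|,|z_s|\le\|x_s,z_s\|$, and put $L_s=s\|x_s,z_s\|$. Then $x$ and $z$ fix $o$. We have
$$\|x_s,z_s\|/(8C)\le r(a_s)\le\ell(a_s)<(4d+2)\|x_s,z_s\|.$$
Since $N_s\ge s^2$, it follows that $a$ is fine, that $\Lambda_a$ is a line, and that $b=(a_s^s)$ translates
this line by a finite distance $\lambda>0$. By (\ref{meet}), $o\in\Lambda_a$.

Write $R=W_j(x,z)\in\Gamma$ as $b^{m_0}T_0\cdots b^{m_5}T_5$, where
$$(m_0,\dots,m_5)=(-5,1,2,3,4,-5),\qquad T_0=T_1=T_2=T_4=x,\quad T_3=z,$$
and $T_5$ also fixes $o$. Put $h_0=1$ and $h_{i+1}=h_ib^{m_i}T_i$. Let $I_i$ be the segment of the line
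$h_i\Lambda_a$ from $h_io$ to $h_{i+1}o$. It has length $|m_i|\lambda$. The segments $R^nI_i$, where
$n\in\mathbb Z$ and $0\le i\le5$, form an infinite broken line $\Sigma$.

By (\ref{csa}), consecutive segments lie on the axes of noncommuting fine elements, with one possible
exception. If $T_5$ commutes with $a$, then it fixes $\Lambda_a$ pointwise, and $I_5\cup RI_0$ is a segment of
length $10\lambda$ on one axis. In this case we regard it, and each of its translates by the powers of $R$, as a single
segment. Now number the segments consecutively as $J_n=[v_{n-1},v_n]$, $n\in\mathbb Z$. Let $\Lambda_n$ be the axis
carrying $J_n$, and let $\pi_n$ be the projection onto it. Then $\Lambda_n\cap\Lambda_{n+1}=\{v_n\}$.

The lines $\Lambda_n$ are pairwise distinct. Indeed, suppose that $\Lambda_n=\Lambda_l$ with $l-n>0$ minimal.
Each of $\Lambda_{n+2},\dots,\Lambda_l$ differs from $\Lambda_{n+1}$, and so is mapped by $\pi_{n+1}$ to a point.
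Consecutive lines meet, so this point is always $v_{n+1}$. But $\pi_{n+1}(\Lambda_n)=v_n\ne v_{n+1}$.

The same argument now shows that $\pi_n$ maps all later lines to $v_n$ and all earlier lines to $v_{n-1}$. By
Lemma \ref{fine} (1) and (2), every path from an earlier segment to a later one contains $J_n$.

As the lines are distinct, $R\ne1$. The axis $\Lambda_R$ meets $\Sigma$ by (\ref{meet}), and it is
$R$-invariant. So its arcs join arbitrarily early segments to arbitrarily late ones, and $\Lambda_R$
contains every $J_n$. These segments have infinite total length, and any two of them share at most one point.
Hence $\Lambda_R=\Sigma$, and this is a line.

If $R$ were fine, Lemma \ref{fine} (3) would give $\Lambda_R=\Lambda_n$ for all $n$, which is impossible.
Since also $r(R_s)<2|R_s|$, we obtain
\begin{equation}\label{size}
0<\lim \frac{r(R_s)}{s\|x_s,z_s\|}<\infty.
\end{equation}
In particular, part (1) cannot fail.

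{\it Step 2.} Suppose that $R_s$ and $R'_s=W_k(x'_s,z'_s)$ have the same period. Conjugate the second pair so
that $R'_s\in\langle R_s\rangle$. By (\ref{size}), applied to both sequences, $\|x'_s,z'_s\|$ and
$\|x_s,z_s\|$ have the same order of magnitude. By Lemma \ref{axis} (2), a vertex realizing $\|x'_s,z'_s\|$
lies within $O(L_s)$ of $\Lambda_{R_s}$. The group $\langle R_s\rangle$ rotates this axis by all multiples of
$r(R_s)=O(L_s)$. So after a further conjugation by an element of $\langle R_s\rangle$, this vertex lies within
$O(L_s)$ of the identity.

Now $x',z'\in\Gamma$, and Step 1 applies to them in the same space $X$, with another base point. We mark the resulting
objects by primes. We have $\Sigma'=\Lambda_{R'}=\Lambda_R=\Sigma$. If a segment of $\Sigma$ and a segment of
$\Sigma'$ overlap in more than a point, then they lie on the same fine axis, by Lemma \ref{fine} (3). Different
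segments of one subdivision lie on different axes. Hence the two subdivisions coincide.

The lengths of the segments of $\Sigma$, divided by $\lambda$, repeat one of the patterns $(5,1,2,3,4,5)$ and
$(10,1,2,3,4)$. The same holds for $\Sigma'$ and $\lambda'$. Comparing the shortest segments, we get
$\lambda'=\lambda$, and after conjugating $(x',z')$ by a power of $R'$ we have $I'_1=I_1$. Exactly one neighbor of
$I_1$ has length $2\lambda$, so the directions agree as well. Therefore
$$h'_i\Lambda_{a'}=h_i\Lambda_a\qquad(0\le i\le5).$$

The case $i=0$ shows that $a'$ commutes with $a$. By Lemma \ref{fine} (3) and (\ref{csa}), the elements
$c_i=h_i^{-1}h'_i$ and $e=b^{-1}b'$ all lie in the abelian centralizer of $a$, and $c_0=1$. The recursions for
$h_i$ and $h'_i$ give
$$T'_i=(c_ie^{m_i})^{-1}\,T_i\,c_{i+1}\qquad(0\le i\le4).$$
Since $x$ does not commute with $a$, (\ref{csa}) shows that $x'$ has at most one expression $cxc'$ with $c,c'$
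centralizing $a$. Taking $i=0,1,2,4$, we obtain
$$c_1=c_2=c_3=c_5,\qquad e^{-5}=c_1e=c_2e^2=c_4e^4.$$
Hence $e=1$ and all $c_i=1$. Thus $x'=x$ and $z'=z$.

Finally, $(x_s^{-1}z_s)^{k-j}=R_s^{-1}R'_s$ lies in $\langle R_s\rangle$ and has length $o(L_s)$. It is trivial
by (\ref{size}) and Lemma \ref{axis} (2). The order of $x_s^{-1}z_s$ is at least $N_s$, so $j=k$. Thus part (2)
cannot fail either.
\endproof

We fix this $D$, and from now on take $N$ large also in comparison with the lengths of the words $W_j$. Then the values of
$W_j$ on balanced pairs are tame, since
$$\ell(W_j(x,z))<2|W_j|\,\|x,z\|<|W_j|\,r(W_j(x,z)).$$
Put
$$S_j(x,y)=W_j(x,x^y)=W(x,x^y)\,[x,y]^j.$$
These words lie in the derived subgroup of the free group, and so they vanish on commuting pairs. If $x$ and $y$ do
not commute in an $N$-group, then the pair $(x,x^y)$ is balanced, by (\ref{csa}) and Lemma \ref{bal}.

\section{Main construction}\label{mc}

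Fix a large $N$ and three different primes $p,q,q'$ in $[N,2N]$. Let $\cal U$ be the variety defined by the identities
\begin{equation}\label{U}
x^{pq}=1,\quad S_1^p=1,\quad S_2^p=1,\quad S_3^q=1,\quad S_4^q=1.
\end{equation}
In this section $F$ is a free group of finite rank $m\ge2$.

\begin{lemma}\label{exist}
The variety $\cal U$ contains an $N$-group $G$ with $G(0)=F$.
\end{lemma}

\proof We choose the exponents by induction on the rank. Suppose that $G(i-1)$ and the periods of rank $i$ are
defined. Complete the construction provisionally, using the exponent $p$ in all ranks $\ge i$, and denote the resulting
$N$-group by $\bar G_i$. For a period $A$ of rank $i$, put $n_A=q$ if $A$ is the period of a nontrivial value of $S_3$ or
$S_4$ in $\bar G_i$, and put $n_A=p$ otherwise. Let $G$ be the limit group.

We claim that a period $A$ of rank $i$ is the period of a nontrivial value of $S_j$ in $G$ if and only if it is so in
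$\bar G_i$. Assume this in one of the two groups. By Lemma \ref{rigid} (1), after a conjugation the value has the
form $W_j(X,Z)$, where $X$ and $Z$ are words of length less than $i/2$ which are conjugate in that group. By Lemma \ref{axis}, that group has relations
$$X=Y_1B^kY_1^{-1},\qquad Z=Y_2B^kY_2^{-1},\qquad W_j(X,Z)=Y_3A^fY_3^{-1}$$
of lengths less than $11|W_j|i/2\le Ni/2$, where $0<|f|<|W_j|<N$. By Lemma \ref{book} (2), they hold in
$G(i-1)$, and hence in the other group. There too $W_j(X,Z)$ is a nontrivial value of $S_j$ with period $A$. This proves
the claim.

It follows that the nontrivial values of $S_3$ and $S_4$ in $G$ have order $q$. By Lemma \ref{rigid} (2), the
nontrivial values of $S_1$ and $S_2$ have other periods, and so they have order $p$. The identity $x^{pq}=1$ follows from
Lemma \ref{book} (1).
\endproof

Let $U=U(F)$ be the verbal subgroup defined by (\ref{U}), and let $K=F'F^{pq}$. Then $U\le K$, and $K$ has finite
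index in $F$.

\begin{lemma}\label{perfect}
The group $K/U$ is perfect.
\end{lemma}

\proof In a metabelian group, the values of the words $S_j$ commute with each other. If this group belongs to $\cal U$, then the order of
$[x,y]=S_1^{-1}S_2=S_3^{-1}S_4$ divides both $p$ and $q$, and so the group is abelian. Applied to $F/UF''$, this gives
$F'\le UF''$. Since $F^{pq}\le U$ and $F''\le K'$, we have $K=UK'$.
\endproof

Let $\cal V$ be the variety defined by the ten identities $[u,k]=1$, where $u$ is one of the left-hand sides in
(\ref{U}), and $k$ is one of the words $[x',y']$ and $x'^{pq}$ in new variables. Then
$$F_m({\cal V})=F/[U,K].$$

\begin{lemma}\label{H2}
The multiplicator of $F_m({\cal V})$ is finitely generated.
\end{lemma}

\proof The group $K$ is free and $K/U$ is perfect. Therefore $P=K'/[U,K]$ is the universal central extension of $K/U$, and
$H_1(P,{\mathbb Z})=H_2(P,{\mathbb Z})=0$ (see \cite{We}, Section 6.9). The Lyndon--Hochschild--Serre spectral sequence
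of the extension
$$1\to P\to F/[U,K]\to F/K'\to1$$
now gives $H_2(F/[U,K],{\mathbb Z})\cong H_2(F/K',{\mathbb Z})$. The group $F/K'$ is finitely generated and virtually
abelian. So it is finitely presented, and its multiplicator is finitely generated.
\endproof

{\bf Proof of Theorem \ref{mult}.} It remains to show that $F/[U,K]$ is not finitely presented. Suppose that $[U,K]$
is the normal closure in $F$ of finitely many words. These words are trivial in the group $G$ of Lemma \ref{exist}, and hence in
some $G(i)$. Thus $G(i)\in\cal V$.

Continue the construction from $G(i)$ in a different way, using the exponent $q'$ in all ranks greater than $i$. The resulting
$N$-group $G^*$ is a quotient of $G(i)$, and so it satisfies the identity $[x^{pq},x'^{pq}]=1$. It is not abelian, and its center
is trivial by (\ref{csa}). So for each $x\ne1$ in $G^*$ there is an element $y$ not commuting with $x$, and then
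$r(S_1(x,y))>r(x)$ by Lemma \ref{rigid} (1). Hence $G^*$ has periods of arbitrarily large rank, and it contains an element $g$ of
order $q'$. The element $g^{pq}\ne1$ commutes with all its conjugates, so it is central by (\ref{csa}). This is a contradiction.
$\Box$

\begin{rk}
If a finite basis is not required, one may instead take $U=F^p$ and let $K$ be the intersection of the subgroups of finite
index containing $U$. This subgroup is fully invariant, and it has finite index by Kostrikin's theorem \cite{Kos}. So $K/U$
is again perfect, and the rest of the argument goes through with $p$ in place of $pq$. We do not know whether the variety obtained
in this way is finitely based. Neither example decides Olshanskii's question whether a finitely presented relatively free
group must be virtually nilpotent (Problem 11.73 in \cite{KN}).
\end{rk}

\section{Central extensions and their verbal subgroups}\label{central}

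Now let $F$ be free of rank $m$, where $2\le m\le\aleph_0$. Let $p$ be a sufficiently large prime, so that Section \ref{words}
applies to $G=F/F^p$ with $N=p$. The words and identities chosen below do not depend on $m$.

Let $\cal P$ be the set of conjugacy classes of the pairs $(x,x^y)$, where $x$ and $y$ are noncommuting elements of $G$.
Denote the class of such a pair by $P(x,y)$. For $1\le j\le6$, consider the substitution
$$\varphi_j(x,y)=(S_j(x,y),\,x).$$
It takes commuting pairs to commuting pairs. It takes noncommuting pairs of $G$ to noncommuting ones, because
$r(S_j(x,y))>r(x)$. It induces a map ${\cal P}\to{\cal P}$, also denoted by $\varphi_j$, which sends the class of $(x,z)$ to the class of
$(W_j(x,z),W_j(x,z)^x)$. In this way the free monoid $\Phi$ on $\varphi_1,\dots,\varphi_6$ acts on $\cal P$ from the left.

\begin{lemma}\label{free}
There is a nonempty subset ${\cal P}_0\subset\cal P$ such that every element of $\cal P$ has a unique expression
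$\mu P$ with $\mu\in\Phi$ and $P\in{\cal P}_0$.
\end{lemma}

\proof By Lemma \ref{rigid} (2), the maps $\varphi_j$ are injective and have disjoint images. Each of them increases the value of
$r$ on the first entry of a pair. So we can take for ${\cal P}_0$ the complement of the union of their images.
\endproof

Put
$$w(x,y;x',y')=W\big(S_1(x,y),S_2(x',y')\big)^p,$$
and let $\cal W$ be the variety defined by the two identities
\begin{equation}\label{W}
[x^p,y]=1,\qquad w(x,y;x',y')=w(x,y;x'^t,y'^t).
\end{equation}
The group $G$ is a quotient of $F_m({\cal W})$.

\begin{lemma}\label{basis}
The values of $w$ in $F_m({\cal W})$ generate a central free abelian subgroup $Z$ with a basis
$\{e(P,P')\mid P,P'\in{\cal P}\}$. The value $w(x,y;x',y')$ depends only on the images of the arguments in $G$. It is trivial if one of the two
pairs commutes in $G$, and otherwise it equals $e(P(x,y),P(x',y'))$.
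\end{lemma}

\proof We first work in $E=F/[F^p,F]$, the free group of the variety defined by $[x^p,y]=1$. It is a central extension of $G$.
The exponent sums in $W$ are zero, and $p$th powers are central in $E$. Hence, for $u,v\in E$, the element $W(u,v)^p$ depends only
on the conjugacy class $Q$ of the image of the pair $(u,v)$ in $G$. Denote it by $e_Q$. It is trivial if one of the two images is
trivial.

Let $\cal Q$ be the set of classes of the pairs $(S_1(x,y),S_2(x',y'))$ in $G$ with both entries nontrivial. The two entries are tame,
and they have different periods by Lemma \ref{rigid} (2). So they do not commute, and they form a balanced pair.

For $Q\in\cal Q$, let $A_Q$ be the period of the corresponding value of $W$. In $E$ this value has the form
$YA_Q^fY^{-1}c$, where $p\nmid f$ and $c\in F^p/[F^p,F]$. Thus $e_Q=(A_Q^p)^fc^p$. The periods $A_Q$ are pairwise different by Lemma
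\ref{rigid} (2). So by Lemma \ref{book} (5), the elements $e_Q$ of the free abelian group $F^p/[F^p,F]$ are linearly independent modulo
$p$, and hence over $\mathbb Z$. They form a basis of the subgroup generated by the values of $w$ in $E$.

By Lemma \ref{rigid} (2) again, $Q$ determines $P(x,y)$ and $P(x',y')$. This defines a surjection
${\cal Q}\to{\cal P}\times{\cal P}$. Two classes have the same image exactly when they have representatives of the form $(u,v)$ and
$(u,v^t)$. So the effect of the second identity in (\ref{W}) is precisely to identify the elements $e_Q$ within each fiber.
\endproof

We write $Z$ additively. For $\mu,\nu\in\Phi$, let $w_{\mu,\nu}$ be the word $w(\mu(x,y);\nu(x',y'))$. By Lemma \ref{basis}, the values in
$F_m({\cal W})$ of a finite product $\prod w_{\mu_i,\nu_i}^{k_i}$ are zero and the elements
\begin{equation}\label{values}
\sum_i k_i\,e(\mu_iP,\nu_iP')\qquad(P,P'\in{\cal P}).
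\end{equation}
If some of these products are added to the identities (\ref{W}), then the free group of the new variety is the quotient of $F_m({\cal W})$
by the central subgroup spanned by the corresponding elements (\ref{values}).

\bigskip

{\bf Proof of part (1) in Theorem \ref{rad}.} Let $g_1,g_2,\dots$ generate $M$. Put $\mu_n=\varphi_2^n\varphi_1$ and
$w_n=w_{\mu_n,1}$. Define $\cal V$ by (\ref{W}) together with the identities $\prod w_n^{k_n}=1$, one for each relation $\sum k_ng_n=0$ in $M$.

By Lemma \ref{free}, the elements $\mu_nP$ are different for different pairs $(n,P)$. So the values of the words $w_n$ generate in
$F_m({\cal W})$ the direct sum, over all $(P,P')$, of the free abelian groups with bases $\{e(\mu_nP,P')\mid n\ge1\}$. By (\ref{values}), passing to
$F_m({\cal V})$ turns each summand into a copy of $M$. The set ${\cal P}\times{\cal P}$ is countably infinite, so the words $w_n$ define the required verbal subgroup.
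$\Box$

\bigskip

For a finite basis, we need a finite way to make all positive integers invertible.

\begin{lemma}\label{ring}
Let $\Omega$ be the associative ring with $1$ given by the generators $h,s,u,\bar h,\bar s,\bar u$ and the relations
$$\bar hh=\bar ss=\bar uu=1,\qquad hs=s(h+1),\qquad hu=u.$$
Then $\Omega$ is a nonzero algebra over $\mathbb Q$.
\end{lemma}

\proof We have $hs^nu=s^n(h+n)u=(n+1)s^nu$ for $n\ge0$. Multiplying on the left by $\bar u\bar s^n\bar h$, we get
$1=(n+1)\bar u\bar s^n\bar hs^nu$. So every positive integer is invertible in $\Omega$.

To see that $\Omega\ne0$, let $V=\bigoplus_{n\ge1}V_n$, where each $V_n$ is a rational vector space of dimension $\aleph_0$. Let $h$ act on
$V_n$ as multiplication by $n$. Let $s$ map each $V_n$ isomorphically onto $V_{n+1}$, and let $u$ map $V$ isomorphically onto $V_1$. These
operators, together with any left inverses of them, satisfy the relations.
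\endproof

{\bf Proof of part (2) in Theorem \ref{rad}.} Identify the six generators in Lemma \ref{ring} with
$\varphi_1,\dots,\varphi_6$. Then $\Omega$ is the quotient of the free ring ${\mathbb Z}\Phi$ by the two-sided ideal generated by five
elements $\rho=\sum_\mu k_{\rho,\mu}\,\mu$. Define $\cal V$ by (\ref{W}) and the eleven identities
\begin{equation}\label{last}
w_{\varphi_j,1}=w_{1,\varphi_j}\quad(1\le j\le6),\qquad\quad \prod_\mu w_{1,\mu}^{k_{\rho,\mu}}=1\quad\text{for each }\rho.
\end{equation}

By Lemma \ref{free}, $Z$ is the direct sum, over $(P,P')\in{\cal P}_0\times{\cal P}_0$, of copies of
${\mathbb Z}\Phi\otimes{\mathbb Z}\Phi$, where $\mu\otimes\nu$ stands for $e(\mu P,\nu P')$. By (\ref{values}), the identities
(\ref{last}) impose on each summand exactly the relations
$$\varphi_j\mu\otimes\nu=\mu\otimes\varphi_j\nu,\qquad \mu\otimes\rho\nu=0\qquad(\mu,\nu\in\Phi).$$

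Let $\mu^*$ be the word $\mu$ read backwards. The relations of the first kind span the kernel of the additive map
$\mu\otimes\nu\mapsto\mu^*\nu$ onto ${\mathbb Z}\Phi$. Indeed, they lie in this kernel, and they reduce $\mu\otimes\nu$ to
$1\otimes\mu^*\nu$. This map sends the relations of the second kind to the elements $\mu^*\rho\nu$, which span the defining ideal of $\Omega$.

Hence the values of $w$ in $F_m({\cal V})$ generate a direct sum of copies of the additive group of $\Omega$, indexed by the nonempty set
${\cal P}_0\times{\cal P}_0$. By Lemma \ref{ring}, this is a nonzero vector space over $\mathbb Q$.
$\Box$

\begin{rk}
All the varieties constructed here contain infinite finitely generated groups of finite exponent. So our results say nothing about the two
questions within solvable varieties. The radicable subgroups we obtain are central, and we do not know whether a relatively free
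group can have a non-abelian radicable verbal subgroup.
\end{rk}

\begin{thebibliography}{99}

\bibitem{AO} I.S. Ashmanov, A.Yu. Olshanskii, On abelian and central extensions of aspherical groups,
Izv. Vyssh. Uchebn. Zaved. Mat. (1985), no. 11.

\bibitem{BST} G. Baumslag, R. Strebel, M.W. Thomson, On the multiplicator of $F/\gamma_cR$,
J. Pure Appl. Algebra 16 (1980).

\bibitem{BO} N.S. Boatman, A.Yu. Olshanskii, On identities in the products of group varieties, arXiv preprint (2014).

\bibitem{CS} R. Coulon, Z. Sela, Equations in Burnside groups, arXiv preprint.

\bibitem{GGO} G. Goffer, B. Greenfeld, A.Yu. Olshanskii, Asymptotic Burnside laws, arXiv:2409.09630.

\bibitem{I89} S.V. Ivanov, P. Hall's conjecture on the finiteness of verbal subgroups,
Izv. Vyssh. Uchebn. Zaved. Mat. (1989), no. 6.

\bibitem{I98} S.V. Ivanov, On certain elements of free groups, J. Algebra 204 (1998).

\bibitem{IS} S.V. Ivanov, A.M. Storozhev, Non-Hopfian relatively free groups, Geom. Dedicata 114 (2005).

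\bibitem{KN} E.I. Khukhro, V.D. Mazurov (eds.), Unsolved Problems in Group Theory. The Kourovka Notebook, No. 21,
Novosibirsk, 2026, arXiv:1401.0300.

\bibitem{K82} Yu.G. Kleiman, On identities in groups, Trans. Moscow Math. Soc. (1983), no. 2, 63--110.

\bibitem{K83} Yu.G. Kleiman, Some questions in the theory of varieties of groups, Math. USSR-Izv. 22 (1984), 33--65.

\bibitem{Kos} A.I. Kostrikin, Around Burnside, Springer, 1990.

\bibitem{Ko} P.A. Kozhevnikov, On nonfinitely based varieties of groups of large prime exponent, Comm. Algebra 40 (2012).

\bibitem{L} D. Lee, On certain $C$-test words for free groups, J. Algebra 247 (2002).

\bibitem{LS} R.C. Lyndon, M.P. Sch\"utzenberger, The equation $a^M=b^Nc^P$ in a free group, Michigan Math. J. 9 (1962).

\bibitem{O85} A.Yu. Olshanskii, Varieties in which all finite groups are abelian, Mat. Sb. 126 (1985).

\bibitem{O89} A.Yu. Olshanskii, Geometry of Defining Relations in Groups, Nauka, 1989; English translation: Kluwer, 1991.

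\bibitem{We} C.A. Weibel, An Introduction to Homological Algebra, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
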